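\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title{Fano manifolds of high index satisfying Bott vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open question whether projective space is the only Fano manifold of Picard number one that satisfies Bott vanishing. We answer it positively for Fano $n$-folds of index at least $(n+3)/2$ with globally generated fundamental divisor, and for K\"ahler--Einstein Fano $n$-folds of index greater than $2(n+1)/3$. We also treat smaller indices, under a non-degeneracy condition on the lines through a general point. The proofs rest on two numerical characterizations of projective space by the Euler characteristics of twisted differential forms.
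\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth complex projective variety $X$ satisfies \emph{Bott vanishing} if
\[
\HH^q(X,\Omega_X^p\otimes A)=0\quad\text{for all $q>0$, all $p\geq 0$ and all ample line bundles $A$.}
\]
Bott proved this for projective space in \cite{Bot57}. The property is much stronger than Kodaira--Akizuki--Nakano vanishing, which only covers $p+q>\dim X$. It is a necessary condition for the existence of a lifting of Frobenius \cite{BTLM97} or of an int-amplified endomorphism \cite{KT25}.

A basic open question is whether $\PP^n$ is the only Fano manifold of Picard number one with this property. For rational homogeneous spaces it goes back to Buch, Thomsen, Lauritzen and Mehta \cite{BTLM97}, and for arbitrary Fano manifolds it arises from the work of Kawakami and Totaro \cite{KT25}. The known examples and non-examples include the following.

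\begin{itemize}
\item Smooth projective toric varieties satisfy Bott vanishing. See \cite{BTLM97} and the references there.
\item So do the quintic del Pezzo surface and many K3 surfaces. See \cite{Tot20}.
\item Exactly $37$ Fano threefolds satisfy it, and among them only $\PP^3$ has Picard number one. See \cite{Tot24}.
\item It fails for the irreducible compact Hermitian symmetric spaces other than $\PP^n$. See \cite{Sno86,Sno88,BTLM97}.
\item It fails for the adjoint and coadjoint varieties other than $\PP^n$. See \cite{Bel25}.
\end{itemize}

The negative results in this list rely on a classification or on representation theory. In this article we give an argument that needs neither and works in every dimension. We write $\cC_x\subseteq\PP(T_xX)$ for the variety of tangent directions to lines through a general point $x$. A subvariety of $\PP(V)$ is \emph{tangentially non-degenerate} if its tangent lines span $\bigwedge^2V$ (see \S\ref{subsection:lines} and \S\ref{subsection:tangent}).

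\begin{mainthm}
Let $X$ be a Fano manifold of dimension $n\geq 2$ with $-K_X=rL$, where $L$ is an ample line bundle. Assume that one of the following conditions holds.
\begin{itemize}
\item[(a)] $L$ is globally generated and $r\geq (n+3)/2$.
\item[(b)] $\HH^0(X,L^2)\neq 0$ and, for general $x\in X$, some irreducible component of $\cC_x$ is tangentially non-degenerate.
\item[(c)] $X$ has a K\"ahler--Einstein metric and $r>2(n+1)/3$.
\end{itemize}
If $\HH^q(X,\Omega_X^p\otimes L^t)=0$ for all $q>0$, $p\geq 0$ and $t\geq 1$, then $(X,L)\cong(\PP^n,\OO_{\PP^n}(1))$. In cases \emph{(a)} and \emph{(b)} it is enough to assume this vanishing for $t=1$ and $t=2$.
\end{mainthm}

The bound in (a) is sharp, since $\PP^m\times\PP^m$ has index $(n+2)/2$ and satisfies Bott vanishing. Case (b) reaches smaller indices. For instance, its condition on $\cC_x$ holds whenever $\cC_x$ is a smooth non-degenerate complete intersection of positive dimension. We do not settle the question for all Fano manifolds of Picard number one. In particular, the Main Theorem says nothing when $r\leq 2$.

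Our first ingredient is the expansion of the $\chi_y$-genus at $y=-1$, due to Libgober and Wood \cite{LW90} (see also \cite{Sal96}). After twisting by $L^t$, its $j$-th coefficient becomes a polynomial in $t$ of degree at most $j$. This gives a linear relation between the numbers $\chi(X,\Omega^p_X\otimes L)$ and $\chi(X,\Omega^p_X\otimes L^2)$, whose right-hand side is $n(n+1-r)c_n(X)$. The second ingredient is the theory of minimal rational tangents of Hwang and Mok \cite{HM99,Hwa01}. It shows that the bundles in this relation have no sections, so that one of them has higher cohomology unless $r=n+1$.

\subsection*{Outline of the article}
Section \ref{section:preliminaries} collects what we need on lines, tangent lines and the canonical extension. In Section \ref{section:chern} we prove the relation just described (Proposition \ref{prop:identity}) and two characterizations of $\PP^n$ (Corollary \ref{coro:two} and Theorem \ref{thm:window}). In Section \ref{section:bott} we show that twisted forms of low degree vanish, and we deduce the Main Theorem and two applications.

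\section{Background and Preliminaries}\label{section:preliminaries}

Throughout, $X$ is a complex projective manifold of dimension $n\geq 2$ and $L$ is an ample line bundle on $X$. We write $\Omega^p_X(t):=\Omega^p_X\otimes L^t$. For a vector space $V$, we denote by $\PP(V)$ the space of lines in $V$. If $C\subseteq\PP(V)$ is a subvariety, then $\widehat C\subseteq V\setminus\{0\}$ is the cone over $C$, and $\widehat T_\alpha\subseteq V$ is the tangent space of $\widehat C$ at a smooth point $\alpha$.

We use three classical facts about a Fano manifold with $-K_X=rL$.
\begin{itemize}
\item If $r=n+1$, then $(X,L)\cong(\PP^n,\OO_{\PP^n}(1))$ \cite{KO73}.
\item If $r>(n+2)/2$, then $X$ has Picard number one \cite{Wis90}.
\item Every point of $X$ lies on a rational curve of anticanonical degree at most $n+1$ (Mori; see \cite[Ch.~V]{Kol96}).
\end{itemize}

\subsection{Lines through a general point}\label{subsection:lines}

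Assume that $-K_X=rL$. A {\bf line} is a rational curve $\ell\subseteq X$ with $L\cdot\ell=1$. Let $f:\PP^1\to X$ be its normalization. If $\ell$ passes through a general point of $X$, then $f^*T_X$ is nef. The line is {\bf standard} if
\[
f^*T_X\cong\OO_{\PP^1}(2)\oplus\OO_{\PP^1}(1)^{\oplus (r-2)}\oplus\OO_{\PP^1}^{\oplus (n-r+1)}.
\]
In that case the first summand is the image of $T_{\PP^1}$. We call $\OO_{\PP^1}(2)\oplus\OO_{\PP^1}(1)^{\oplus (r-2)}$ the {\bf positive part} of $f^*T_X$.

For general $x\in X$, let $\cC_x\subseteq\PP(T_xX)$ be the closure of the set of tangent directions at $x$ of standard lines. We need the following results, for which we refer to \cite[\S 1]{HM99} and \cite[\S\S 1--2]{Hwa01}.

\begin{theorem}[Hwang--Mok]\label{thm:HM}
Let $x\in X$ be a general point.
\begin{enumerate}
\item The map sending a standard line through $x$ to its tangent direction is an immersion. A general point $[\alpha]$ of any component of $\cC_x$ is the direction of a standard line whose positive part has fibre $\widehat T_\alpha$ at $x$.
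\item Assume that $X$ has Picard number one and that $\cC_x$ is non-empty and irreducible. Let $W_x\subseteq T_xX$ be the span of $\widehat\cC_x$. If the bivectors $\alpha\wedge v$, with $\alpha$ a smooth point of $\widehat\cC_x$ and $v\in\widehat T_\alpha$, span $\bigwedge^2W_x$, then $W_x=T_xX$.
\end{enumerate}
\end{theorem}

In these references, (2) appears as two statements: the hypothesis on bivectors makes the distribution $W$ integrable, and in Picard number one $W$ is not integrable unless $W=T_X$.

\subsection{Tangent lines of projective varieties}\label{subsection:tangent}

\begin{definition}
Let $V$ be a vector space of dimension at least two. An irreducible subvariety $C\subseteq\PP(V)$ is {\bf tangentially non-degenerate} if the bivectors $\alpha\wedge v$, with $\alpha$ a smooth point of $\widehat C$ and $v\in\widehat T_\alpha$, span $\bigwedge^2V$.
\end{definition}

The span does not change if $\alpha$ is restricted to a dense open subset of $\widehat C$. A tangentially non-degenerate variety spans $\PP(V)$, because every $\widehat T_\alpha$ lies in the span of $\widehat C$.

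Recall Zak's theorem on tangencies \cite[Ch.~I]{Zak93}: if $C\subseteq\PP(V)$ is smooth, irreducible and non-degenerate, and a proper linear subspace $\Lambda\subsetneq\PP(V)$ contains the embedded tangent space of $C$ at every point of a non-empty subvariety $Z\subseteq C$, then $\dim Z\leq\dim\Lambda-\dim C$. The following consequence is due to Hwang and Mok (see \cite[\S 2]{Hwa01}). We recall its proof.

\begin{lemma}\label{lemma:zak}
Let $C\subseteq\PP(V)$ be smooth, irreducible and non-degenerate, and put $m:=\dim C+1$. If $2m>\dim V$, then $C$ is tangentially non-degenerate.
\end{lemma}

\begin{proof}
Suppose that a non-zero $\eta\in\bigwedge^2V^\vee$ vanishes on all the bivectors $\alpha\wedge v$. Let $\xi$ be the Euler vector field of $V$. Then the one-form $\iota_\xi\eta$ restricts to zero on $\widehat C$, and so does $d(\iota_\xi\eta)=2\eta$. Thus every $\widehat T_\alpha$ is isotropic for $\eta$.

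Let $N$ be the kernel of $\eta$, let $k:=\dim N$, and let $\pi:V\to V/N$ be the projection. Let $d$ be the dimension of the closure $B$ of $\pi(\widehat C)$. For general $\alpha\in\widehat C$, the point $\pi(\alpha)$ is a non-zero smooth point of $B$ with tangent space $\pi(\widehat T_\alpha)$. This space is isotropic in the symplectic space $V/N$, so $2d\leq\dim V-k$. In particular, $\widehat\Lambda:=\widehat T_\alpha+N$ is a proper subspace of $V$, of dimension $d+k$.

The fibre $\widehat C\cap(\alpha+N)$ has dimension $m-d$, and it injects into $\PP(V)$ because $\alpha\notin N$. At each of its points $z$ we have $\pi(\widehat T_z)\subseteq T_{\pi(\alpha)}B$, that is, $\widehat T_z\subseteq\widehat\Lambda$. Zak's theorem gives $m-d\leq d+k-m$. Hence $2m\leq 2d+k\leq\dim V$, a contradiction.
\end{proof}

\begin{example}\label{ex:ci}
A smooth non-degenerate complete intersection $C\subseteq\PP(V)$ of positive dimension is tangentially non-degenerate, whatever its codimension. Indeed, let $\eta\in\bigwedge^2V^\vee$ vanish on all tangent lines. Then $\iota_\xi\eta$ defines a section of $\mathcal N_C^\vee(2)\cong\bigoplus_i\OO_C(2-d_i)$, where the $d_i\geq2$ are the degrees of the equations. It therefore agrees along $C$ with $dQ$, for some quadratic form $Q$ vanishing on $C$. Since $C$ is non-degenerate, $\iota_\xi\eta=dQ$ in $V^\vee\otimes V^\vee$. One side is skew-symmetric and the other is symmetric, so $\eta=0$.
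\end{example}

\subsection{The canonical extension}\label{subsection:extension}

Let $Y\to X$ be the complement of the zero section in the total space of $L^{-1}$. The $\CC^*$-invariant one-forms on $Y$ are the sections of a vector bundle $\mathcal E$ on $X$. It sits in an extension
\[
0\longrightarrow\Omega^1_X\longrightarrow\mathcal E\longrightarrow\OO_X\longrightarrow0
\]
whose class is a non-zero multiple of $c_1(L)$. The sections of $\bigwedge^k\mathcal E\otimes L^t$ are the $k$-forms on $Y$ that are homogeneous of degree $t$. We use the following result of \cite{Tia92}.

\begin{theorem}[Tian]\label{thm:tian}
If $-K_X=rL$ with $r>0$ and $X$ has a K\"ahler--Einstein metric, then $\mathcal E$ has a Hermite--Einstein metric with respect to it. In particular, every $\bigwedge^k\mathcal E$ is slope semistable with respect to $L$.
\end{theorem}

\section{Chern numbers and twisted differential forms}\label{section:chern}

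We write $h:=c_1(L)$ and $c_i:=c_i(T_X)$, and we denote by $e:=c_n$ the topological Euler characteristic of $X$. Put
\[
\chi^p(t):=\chi(X,\Omega^p_X(t)),\qquad M_j(t):=\sum_{p=0}^n(-1)^p\Big(p-\frac n2\Big)^j\chi^p(t).
\]
Each $\chi^p(t)$ is a polynomial of degree $n$ in $t$, but there is a great deal of cancellation in $M_j$. At $t=0$, the last formula below is the identity of Libgober and Wood \cite{LW90}, and our proof follows their method.

\begin{lemma}\label{lemma:moments}
The polynomial $M_j(t)$ has degree at most $j$, and $M_j(-t)=(-1)^jM_j(t)$. Moreover,
\[
M_0(t)=e,\qquad M_1(t)=-t\,hc_{n-1},\qquad M_2(t)=t^2h^2c_{n-2}+\frac16c_1c_{n-1}+\frac n{12}e.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $T_X$. The Hirzebruch--Riemann--Roch theorem gives
\[
\sum_p\chi^p(t)y^p=\int_X\exp(th)\prod_{i=1}^n\frac{x_i\,(1+y\exp(-x_i))}{1-\exp(-x_i)}.
\]
Set $y=-\exp(s)$ and multiply by $\exp(-ns/2)$. In terms of the even power series $g(x):=\frac x2\coth\frac x2=1+\frac{x^2}{12}+\cdots$, we obtain
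\begin{align*}
\sum_{j\geq0}M_j(t)\frac{s^j}{j!}&=\int_X\exp(th)\prod_{i=1}^n\Big(x_i\cosh\frac s2-2g(x_i)\sinh\frac s2\Big)\\
&=\sum_{k=0}^n\Big(-2\sinh\frac s2\Big)^k\Big(\cosh\frac s2\Big)^{n-k}A_k(t),
\end{align*}
where
\[
A_k(t):=\int_X\exp(th)\sum_{|I|=k}\ \prod_{i\in I}g(x_i)\prod_{i\notin I}x_i.
\]
The last product has degree $n-k$, so only the part of degree $k$ of $\exp(th)\prod_{i\in I}g(x_i)$ contributes. As $g$ is even, $A_k(t)$ involves only the powers $t^k,t^{k-2},\dots$. The series multiplying $A_k$ involves only $s^k,s^{k+2},\dots$. Hence $M_j$ is a linear combination of $A_j,A_{j-2},\dots$, which proves the first assertion.

Next, $A_0=e$ and $A_1=t\,hc_{n-1}$. Since
\[
\sum_{i<j}(x_i^2+x_j^2)\prod_{l\neq i,j}x_l=c_1c_{n-1}-nc_n,
\]
we also have $A_2=\frac12t^2h^2c_{n-2}+\frac1{12}(c_1c_{n-1}-ne)$. Expanding to second order in $s$ gives $M_0=A_0$, $M_1=-A_1$ and $M_2=\frac n4A_0+2A_2$.
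\end{proof}

When $c_1$ is a multiple of $h$, the two twists $t=1,2$ suffice to eliminate every Chern number except $e$. Put
\[
S_k(t):=\sum_{p\geq k}(-1)^p\binom pk\chi^p(t).
\]

\begin{proposition}\label{prop:identity}
If $-K_X=rL$, then
\begin{equation}\tag{$\dag$}\label{eq:dag}
S_1(2)=2S_1(1)-\frac{ne}2
\end{equation}
and
\begin{equation}\tag{$\star$}\label{eq:star}
8S_2(2)-32S_2(1)+2(4n-4-r)S_1(1)=n(n+1-r)\,e.
\end{equation}
\end{proposition}

\begin{proof}
Put $a:=hc_{n-1}$, so that $c_1c_{n-1}=ra$. Since $M_1=S_1-\frac{ne}2$, Lemma \ref{lemma:moments} gives $S_1(t)=\frac{ne}2-ta$. This proves \eqref{eq:dag} and shows that $a=\frac{ne}2-S_1(1)$. By the same lemma,
\[
M_2(2)-4M_2(1)=-\frac{ra}2-\frac{ne}4=\frac r2S_1(1)-\frac{n(r+1)e}4.
\]
On the other hand, $(p-\frac n2)^2=2\binom p2-(n-1)p+\frac{n^2}4$, so $M_2=2S_2-(n-1)S_1+\frac{n^2e}4$. Using \eqref{eq:dag}, we get
\[
M_2(2)-4M_2(1)=2S_2(2)-8S_2(1)+(n-1)\Big(2S_1(1)+\frac{ne}2\Big)-\frac{3n^2e}4.
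\]
Equating the two expressions and multiplying by $4$ gives \eqref{eq:star}.
\end{proof}

\begin{example}
On a smooth quadric of dimension $n\geq3$, the only non-zero groups $\HH^q(\Omega^p(t))$ with $q,t>0$ are $\HH^{n-p}(\Omega^p(2p-n))\cong\CC$ (see \cite{Sno86}). For $n=3$, the only non-zero term on the left of \eqref{eq:star} comes from $\chi^2(1)=-1$, and the identity reads $32-20=3\cdot4$. For $n=4$ it comes from $\chi^3(2)=-1$, and the identity reads $24=4\cdot6$. So both twists are needed to detect the failure of Bott vanishing.
\end{example}

\begin{corollary}\label{coro:two}
Let $X$ be a Fano manifold with $-K_X=rL$ and $\HH^0(X,L^2)\neq0$. If $\chi^p(1)=0$ for all $p\geq1$ and $\chi^p(2)=0$ for all $p\geq2$, then $(X,L)\cong(\PP^n,\OO_{\PP^n}(1))$.
\end{corollary}

\begin{proof}
By assumption $S_1(1)=S_2(1)=S_2(2)=0$ and $S_1(2)=-\chi^1(2)$. Thus \eqref{eq:dag} gives $\chi^1(2)=\frac{ne}2$. From $M_0(2)=e$ and Kodaira vanishing we get
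\[
h^0(X,L^2)=\chi^0(2)=e+\chi^1(2)=\frac{(n+2)e}2,
\]
so $e\neq0$. Now \eqref{eq:star} forces $r=n+1$, and we conclude by \cite{KO73}.
\end{proof}

With more twists, we need no assumption on $K_X$ or on the sections of $L^2$.

\begin{theorem}\label{thm:window}
Let $(X,L)$ be any polarized manifold. Assume that $\chi^p(t)=0$ for all integers $p\geq1$ and $1\leq t\leq\frac p2+1$. Then $(X,L)\cong(\PP^n,\OO_{\PP^n}(1))$.
\end{theorem}

\begin{proof}
By Bott's formula, $\chi(\PP^n,\Omega^p_{\PP^n}(t))=0$ for $1\leq t\leq p$. Since $\lfloor p/2\rfloor+1\leq p$ for $p\geq 1$, projective space satisfies the hypothesis. Consider
\[
\delta^p(t):=\chi^p(t)-\frac e{n+1}\,\chi(\PP^n,\Omega^p_{\PP^n}(t)),\qquad N_j(t):=\sum_{p=0}^n(-1)^p\Big(p-\frac n2\Big)^j\delta^p(t).
\]
By Lemma \ref{lemma:moments}, the polynomial $N_j$ has degree at most $j$ and is even or odd, and $N_0=0$.

We show by induction that all the $N_j$ vanish. Let $j\geq1$, assume that $N_0=\dots=N_{j-1}=0$, and fix an integer $t$ with $1\leq t\leq\lfloor j/2\rfloor+1$. By hypothesis $\delta^p(t)=0$ for $p\geq j$. The equations $N_0(t)=\dots=N_{j-1}(t)=0$ then form a Vandermonde system in the remaining values $(-1)^p\delta^p(t)$, of which there are at most $j$. So these values vanish too, and $N_j(t)=0$. By parity, $N_j$ has at least $2\lfloor j/2\rfloor+2>j$ roots. Hence $N_j=0$.

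One more Vandermonde system shows that all the $\delta^p$ vanish identically. For $p=0$ this says that $\chi(X,L^t)=\frac e{n+1}\binom{t+n}n$. Comparing the two leading coefficients, we find
\[
(K_X+(n+1)L)\cdot L^{n-1}=0.
\]
The divisor $K_X+(n+1)L$ is nef by the cone theorem, so it is numerically trivial by the Hodge index theorem. Thus $X$ is Fano and $-K_X=(n+1)L$, and we conclude by \cite{KO73}.
\end{proof}

\begin{remark}
The range of twists cannot be replaced by $1\leq t<\frac p2+1$. By the K\"unneth formula, every $(\PP^a\times\PP^b,\OO(1,1))$ satisfies the vanishing in that smaller range.
\end{remark}

\section{Fano manifolds satisfying Bott vanishing}\label{section:bott}

From now on $X$ is a Fano manifold with $-K_X=rL$. Bott vanishing gives $\chi^p(t)=h^0(X,\Omega^p_X(t))$ for $t\geq1$. To apply Section \ref{section:chern}, we therefore have to show that there are no twisted forms of low degree. This step does not use Bott vanishing.

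\subsection{Manifolds covered by lines}

\begin{proposition}\label{prop:forms}
Assume that, for general $x\in X$, some irreducible component $C$ of $\cC_x$ is tangentially non-degenerate. Then
\[
\HH^0(X,\Omega^p_X(1))=0\ \text{ for }p\geq1,\qquad\HH^0(X,\Omega^p_X(2))=0\ \text{ for }p\geq2.
\]
\end{proposition}

\begin{proof}
It suffices to show that any such section $\omega$ vanishes at a general point $x$. Let $\alpha\in\widehat C$ be general, and let $f:\PP^1\to X$ be the standard line given by Theorem \ref{thm:HM}(1). All exterior powers of $f^*T_X$ are nef.

Let $\omega\in\HH^0(X,\Omega^p_X(1))$ with $p\geq1$. Evaluating its first argument on the summand $\OO_{\PP^1}(2)$ gives a map
\[
\OO_{\PP^1}(2)\otimes{\textstyle\bigwedge^{p-1}}f^*T_X\longrightarrow f^*L\cong\OO_{\PP^1}(1).
\]
The source is a sum of line bundles of degree at least $2$, so the map is zero. Hence $\iota_\alpha\omega_x=0$. These vectors $\alpha$ span $T_xX$, so $\omega_x=0$.

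Now let $\omega\in\HH^0(X,\Omega^p_X(2))$ with $p\geq2$. It induces a map
\[
\OO_{\PP^1}(2)\otimes\OO_{\PP^1}(1)^{\oplus(r-2)}\otimes{\textstyle\bigwedge^{p-2}}f^*T_X\longrightarrow f^*L^2\cong\OO_{\PP^1}(2).
\]
The source is a sum of line bundles of degree at least $3$, so this map is zero as well. As $\widehat T_\alpha$ is the fibre of the positive part at $x$, we get $\iota_{\alpha\wedge v}\,\omega_x=0$ for all $v\in\widehat T_\alpha$. These bivectors span $\bigwedge^2T_xX$, so $\omega_x=0$.
\end{proof}

\subsection{Manifolds of high index}

For very ample $L$, the next statement is due to Hwang and Mok (see \cite[\S 2]{Hwa01}). We check that global generation is enough.

\begin{proposition}\label{prop:high}
Assume that $L$ is globally generated and that $r\geq(n+3)/2$. Then, for general $x\in X$, the variety $\cC_x$ is smooth, irreducible and tangentially non-degenerate.
\end{proposition}

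\begin{proof}
There is a rational curve through $x$ of anticanonical degree at most $n+1<2r$, and such a curve is a line. Let $\varphi:X\to\PP^N$ be the finite morphism defined by $L$. As $x$ is general, $\varphi$ is an embedding on an analytic neighbourhood of $x$.

Let $\ell$ be any line through $x$. Since $L\cdot\ell=1$, the map $\varphi|_\ell$ is finite and birational onto a line of $\PP^N$, so it is an isomorphism onto that line. The induced map $\mathcal N_{\ell/X}\to\OO_{\PP^1}(1)^{\oplus(N-1)}$ of normal bundles is injective at $x$, so each summand of $\mathcal N_{\ell/X}$ has degree at most $1$. As $\mathcal N_{\ell/X}$ is also nef, $\ell$ is standard.

Curves of $L$-degree one cannot break, so the lines through $x$ are parametrized by a projective scheme. This scheme is smooth of pure dimension $r-2$, because $\mathcal N_{\ell/X}(-x)$ has $h^0=r-2$ and $h^1=0$. Its tangent map to $\PP(T_xX)$ is an immersion by Theorem \ref{thm:HM}(1). The map is also injective: two lines with the same direction at $x$ have the same image in $\PP^N$, so they agree near $x$ and hence everywhere. Therefore $\cC_x$ is smooth of pure dimension $r-2\geq(n-1)/2$. Any two of its components would meet in $\PP^{n-1}$, so it is irreducible.

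Let $W_x$ be the span of $\widehat\cC_x$. We have $2(r-1)>n\geq\dim W_x$, so $\cC_x$ is tangentially non-degenerate in $\PP(W_x)$ by Lemma \ref{lemma:zak}. Finally, $X$ has Picard number one by \cite{Wis90}, and Theorem \ref{thm:HM}(2) gives $W_x=T_xX$.
\end{proof}

\subsection{K\"ahler--Einstein manifolds}

\begin{proposition}\label{prop:KE}
Assume that $X$ has a K\"ahler--Einstein metric. Then $\HH^0(X,\Omega^p_X(t))=0$ for $1\leq t<\frac{(p+1)r}{n+1}$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{subsection:extension}. Let $\xi$ be the vector field generating the $\CC^*$-action on $Y$. A non-zero section of $\Omega^p_X(t)$ with $t\geq1$ pulls back to a $p$-form $\omega$ on $Y$ that is homogeneous of degree $t$ and satisfies $\iota_\xi\omega=0$. Cartan's formula gives $\iota_\xi d\omega=t\omega\neq0$. So $d\omega$ is a non-zero section of $\bigwedge^{p+1}\mathcal E\otimes L^t$. This bundle is semistable by Theorem \ref{thm:tian}, and therefore its slope
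\[
\Big(t-\frac{(p+1)r}{n+1}\Big)L^n
\]
is non-negative.
\end{proof}

\subsection{Conclusion and applications}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:high}, condition (a) implies condition (b). Assume (b), together with the vanishing of higher cohomology for $t=1,2$. Proposition \ref{prop:forms} then gives $\chi^p(1)=0$ for $p\geq1$ and $\chi^p(2)=0$ for $p\geq2$, and Corollary \ref{coro:two} applies.

Now assume (c). Let $p\geq1$, and let $t$ be an integer with $1\leq t\leq\frac p2+1$. Then $t\leq\frac23(p+1)$: this is clear for $p=1$, where $t=1$, and for $p\geq2$ we have $\frac p2+1\leq\frac23(p+1)$. Hence $t<\frac{(p+1)r}{n+1}$, and Proposition \ref{prop:KE} gives $\chi^p(t)=h^0(X,\Omega_X^p(t))=0$. We conclude by Theorem \ref{thm:window}.
\end{proof}

\begin{corollary}
Let $X\subseteq\PP^N$ be a manifold of Picard number one whose dual variety is not a hypersurface. If $X$ satisfies Bott vanishing, then it is a linear subspace.
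\end{corollary}

\begin{proof}
Suppose that $X$ is not linear, and let $k\geq1$ be its dual defect. By \cite{Ein86}, $X$ contains a line of $\PP^N$ of anticanonical degree $r=(n+k+2)/2\geq(n+3)/2$. As the Picard number is one, $X$ is Fano and $-K_X=rL$ with $L=\OO_X(1)$. Case (a) of the Main Theorem now gives a contradiction.
\end{proof}

\begin{corollary}
Let $(X,L)$ satisfy \emph{(a)}, \emph{(b)} or \emph{(c)}, with $X\not\cong\PP^n$. Consider a smooth projective polarized model of $(X,L)$ over a finitely generated subring of $\CC$. Then no geometric fibre over a closed point lifts, together with its Frobenius morphism, to the Witt vectors of length two.
\end{corollary}

\begin{proof}
A fibre with such a lifting satisfies Bott vanishing by \cite{BTLM97}. By semicontinuity, $\HH^q(X,\Omega^p_X(t))=0$ for all $q>0$, $p\geq0$ and $t\geq1$. This contradicts the Main Theorem.
\end{proof}

Apart from Fano manifolds whose fundamental divisor has base points, the first case left open by (a) is the following. In that case Lemma \ref{lemma:zak} no longer applies, because of the existence of Legendrian subvarieties.

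\begin{question}
Let $X$ be a Fano manifold of dimension $2m\geq4$ and index $m+1$ with globally generated fundamental divisor. If $X$ satisfies Bott vanishing, is $X\cong\PP^m\times\PP^m$?
\end{question}

\end{document}
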